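\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{exa}{\begin{example}\rm}{\end{example}}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}[1]{\par\smallskip\noindent{\bf Proof of #1.}}{\hfill$\square$\par\smallskip}

\DeclareMathOperator{\ad}{ad}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CS}{{\cal S}}

\begin{document}
\title{Drinfeld-Sokolov pencils: gauge coordinates and the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Lorenzoni, Pedroni and Raimondo: the bi-Hamiltonian
reduction of the Drinfeld-Sokolov pencil changes its characteristic polynomial only by a
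non vanishing factor, independent of the parameter of the pencil. In coordinates adapted to the
gauge action, the symbol of the unreduced pencil is block triangular. Its middle block is the
reduced symbol, and its two corner blocks are unitriangular up to sign. The argument also computes
the factor, which is a constant in the Drinfeld-Sokolov coordinates.
\par\smallskip\noindent
{\it Keywords:\/} Poisson pencils; characteristic polynomial; Drinfeld-Sokolov reduction;
bi-Hamiltonian reduction; central invariants.
\end{abstract}

\section{Introduction}

A deformation of a semisimple Poisson pencil of hydrodynamic type is determined, up to Miura
transformations, by its central invariants \cite{DLZ06}. These are obtained from the leading
metrics and from the $\lambda$-roots of the characteristic polynomial
$$
\CR(p,\lambda;w)=\det\left(\sigma_2(p;w)-\lambda\sigma_1(p;w)\right),
$$
where $\sigma_1,\sigma_2$ are the symbols of the two brackets (the definitions are in Section
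\ref{sec:symbols}). For the Drinfeld-Sokolov (DS) pencil \cite{DS85} of a simple Lie algebra
$\mf g$, the central invariants were computed in \cite{DLZ08}.

The DS pencil is the reduction of a much simpler pencil on the loop algebra of $\mf g$.
Lorenzoni, Pedroni and Raimondo \cite[Section 6]{LPR} proved that the characteristic polynomials of
these two pencils differ by a non vanishing factor independent of $\lambda$, and they conjectured
that this factor is a constant. Their proof writes the reduced pencil as a Schur complement, after
showing that the kernels of the two Poisson tensors meet trivially (see also \cite{CFMP98,Dinar}).
The independence of $\lambda$ is then deduced by computing the $\lambda$-degrees of both
polynomials. For the reduced one, this uses the description of the dispersionless limit in
\cite{DLZ08}. For the unreduced one, it uses Kostant's theory of regular elements and an asymptotic
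analysis of eigenvalues as $\lambda\to\infty$.

Our purpose is to replace these steps by the evaluation of one block triangular determinant. We take
as coordinates on the loop algebra the constraints $c$, the gauge invariants $u$, and the
components $z$ that are removed by gauge fixing. On the constraint manifold, $c$ commutes with $c$ and
with $u$, while the brackets between $z$ and $c$ form a unitriangular matrix. In these coordinates
the two characteristic polynomials are therefore equal. This proves the theorem, and also the
conjecture when the reduced pencil is written in DS coordinates. For an arbitrary transversal
submanifold we find the factor explicitly, and we show by an example that it need not be constant.

The ingredients are classical. The gauge invariants are those of \cite{DS85}. The splitting of the
variables is the usual one for first class constraints, and the matrix of the brackets between $z$
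and $c$ is the Faddeev-Popov matrix \cite{F69}. Triangularity of the constraint matrix is the
known reason why the Dirac brackets defining $W$-algebras are polynomial \cite{BFOFW90,FORTW}. In
finite dimensions, the constancy of its determinant was observed by Sabourin \cite{S05} (see also
\cite{DSV07}). What we add is the application of these ideas to the symbol of the whole pencil.

Section \ref{sec:symbols} contains the definition of the characteristic polynomial and its
transformation rule. In Section \ref{sec:DS} we recall the DS reduction and introduce the adapted
coordinates. The theorem is stated and proved in Section \ref{sec:main}, in both the forms given in
\cite{LPR}. In the last section we extend it to some generalized DS structures.

\section{Characteristic polynomials of Poisson pencils}
\label{sec:symbols}

Let $w=(w^1,\dots,w^N)$ be functions of $x\in S^1$, and give degree $k$ to the $k$-th derivative
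$w_{(k)}$. As in \cite{DLZ08,LPR}, we deal with Poisson brackets
\begin{equation}
\label{bracket}
\{w^i(x),w^j(y)\}=\Pi^{ij}\delta(x-y),\qquad
\Pi^{ij}=\sum_{k\ge-1}\epsilon^k\sum_{l=0}^{k+1}B^{ij}_{k,l}\,\partial_x^{k-l+1},
\end{equation}
where $B^{ij}_{k,l}$ is a differential polynomial of degree $l$. We call {\em symbol\/} of
(\ref{bracket}) the matrix with entries
$$
\sigma^{ij}(p;w)=\sum_{k\ge-1}B^{ij}_{k,0}(w)\,p^{k+1}.
$$
The {\em characteristic polynomial\/} of a pencil
$\{\cdot,\cdot\}_{(\lambda)}=\{\cdot,\cdot\}_2-\lambda\{\cdot,\cdot\}_1$ is the determinant
$\CR(p,\lambda;w)$ of its symbol $\sigma_{(\lambda)}=\sigma_2-\lambda\sigma_1$.

No derivative of $w$ enters the symbol, so it can be computed at constant loops. There the terms with
$l>0$ vanish, and $\epsilon\Pi$ is the constant coefficient operator $\sigma(\epsilon\partial_x;w)$.
In particular, the skew-symmetry of the bracket gives
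\begin{equation}
\label{skew}
\sigma(p;w)=-\sigma(-p;w)^T.
\end{equation}

A map $\psi$ will be called {\em local\/} if
$$
\psi(w)=\psi_0(w)+\sum_{k\ge1}\epsilon^k\psi_k(w,w_x,\dots,w_{(k)}),\qquad\deg\psi_k=k.
$$
It sends a constant loop $w$ to the constant loop $\psi_0(w)$. Its linearization at this loop is
$l_\psi(\epsilon\partial_x)$, where $l_\psi(p)=\sum_k(\partial\psi_k/\partial w_{(k)})\,p^k$. By the
Leibniz rule, the brackets between the components of two local maps $\psi$ and $\chi$ have symbol
\begin{equation}
\label{leibniz}
l_\psi(p)\,\sigma(p;w)\,l_\chi(-p)^T.
\end{equation}
If the matrix $l_\psi(0)$ is invertible, then $\psi$ is a {\em Miura transformation}. By
(\ref{leibniz}), the characteristic polynomial in the new coordinates is
\begin{equation}
\label{rule}
\widetilde\CR(p,\lambda;\psi_0(w))=\det l_\psi(p)\,\det l_\psi(-p)\;\CR(p,\lambda;w).
\end{equation}

\section{Some facts about the Drinfeld-Sokolov reduction}
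\label{sec:DS}

Let $\mf g$ be a complex simple Lie algebra of rank $n$, or its split real form, with normalized
Killing form $\langle\cdot,\cdot\rangle$ and principal gradation $\mf g=\bigoplus_j\mf g_j$. We put
$$
\mf n=\bigoplus_{j>0}\mf g_j,\qquad \mf b=\bigoplus_{j\ge0}\mf g_j=\mf n^\perp,\qquad
\mf n_-=\bigoplus_{j<0}\mf g_j .
$$
Let $I\in\mf g_{-1}$ be the sum of the Chevalley generators of degree $-1$, and let $A\ne0$ be an
element of maximal degree, so that $[A,\mf n]=0$. For a subspace $U\subset\mf g$, we write $LU$ for
the space of $U$-valued loops. The unreduced pencil lives on $\CM=L\mf g$. Its Poisson tensors are
$P_1\xi=\epsilon^{-1}[\xi,A]$ and $P_2\xi=\epsilon^{-1}[\xi,w]+\xi_x$, and for $a,b\in\mf g$ we have
\begin{equation}
\label{pencil}
\{\langle w(x),a\rangle,\langle w(y),b\rangle\}_{(\lambda)}
=\epsilon^{-1}\langle a,[w-\lambda A,b]\rangle\,\delta(x-y)-\langle a,b\rangle\,\delta'(x-y).
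\end{equation}
Its symbol is thus the bilinear form $\langle a,(\ad(w-\lambda A)-p)\,b\rangle$. In the coordinates
$w^i=\langle w,e^i\rangle$, where $\{e^i\}$ is a basis of $\mf g$ with Gram matrix $G$, we get
\begin{equation}
\label{RM}
\CR_\CM(p,\lambda;w)=\det G\,\det\left(\ad(w-\lambda A)-p\right).
\end{equation}

\paragraph{Adapted coordinates.}
The map $\ad I:\mf n\to\mf b$ is injective \cite{K59}. We fix a graded subspace $V$ such that
$\mf b=V\oplus[I,\mf n]$. Then we choose homogeneous bases $a_1,\dots,a_m$ of $\mf n$ and
$\gamma_1,\dots,\gamma_n$ of $V$, both ordered by non decreasing degree, and we denote by
$a^1,\dots,a^m$ the basis of $\mf n_-$ dual to the first one. The formula
\begin{equation}
\label{coords}
w=I+\sum_\alpha c^\alpha a^\alpha+\sum_i v^i\gamma_i+\sum_\alpha z^\alpha[I,a_\alpha]
\end{equation}
defines affine coordinates $(c,v,z)$ on $\mf g$. Notice that $c^\alpha=\langle w-I,a_\alpha\rangle$,
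and that $c=0$ is the equation of $I+\mf b$. We call $\Gamma$ the Gram matrix of the basis
$\{a^\alpha,\gamma_i,[I,a_\alpha]\}$.

\paragraph{Gauge invariants.}
The group $\exp L\mf n$ acts on $I+L\mf b$ by conjugating the operator $\epsilon\partial_x-w$, that is,
\begin{equation}
\label{gauge}
w\mapsto w^\nu=e^{\ad\nu}w+\epsilon\sum_{k\ge0}\frac{(\ad\nu)^k\nu_x}{(k+1)!},\qquad\nu\in L\mf n.
\end{equation}
The following lemma is the canonical form of \cite{DS85}. Its proof is recalled in the Appendix.

\begin{lem}
\label{lem:gauge}
For every $w\in I+L\mf b$ there is a unique $\nu\in L\mf n$ such that $w^\nu$ has the form
$I+\sum_iu^i\gamma_i$. The map $w\mapsto u=(u^1,\dots,u^n)$ is local and gauge invariant, and
$u^i-v^i$ depends only on $z,v^1,\dots,v^{i-1}$ and their derivatives.
\end{lem}

We regard $u$ as a map on the whole of $\CM$, independent of $c$. On $c=0$, the brackets
$\{u^i(x),u^j(y)\}_{(\lambda)}$ computed from (\ref{pencil}) are gauge invariant, so they can be written in
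terms of $u$ alone. They are, by definition, the {\em reduced DS pencil\/} \cite{DS85}. We refer to
the $u^i$ as {\em DS coordinates}.

\paragraph{The bi-Hamiltonian reduction.}
Let $\CS=I+L[A,\mf g]\subset I+L\mf b$ be the symplectic leaf of $P_1$ through $I$. Put
$D=P_2(\ker P_1)$ and $E=D\cap T\CS$, and let $\pi:\CS\to\CN=\CS/E$ be the projection. The brackets of
two functions on $\CN$ are computed by extending their pullbacks to functions on $\CM$ whose
differentials vanish on $D$ at the points of $\CS$. Like \cite[Section 5]{LPR}, we take as our setting
the identification of the two reductions established in \cite{CP92,P95}: {\em the manifold $\CN$
is the DS reduced space, with $\pi=u|_\CS$, and its pencil is the reduced DS pencil}. We denote by
$\CR_\CN$ the characteristic polynomial of this pencil in DS coordinates, and by $\pi_0$ the
$\epsilon$-independent part of $u$.

A submanifold $\CQ\subset\CS$ is {\em transversal\/} if $T_w\CQ\oplus E_w=T_w\CS$ for all $w\in\CQ$.
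Its brackets are defined through the same extensions, so that $\pi|_\CQ$ is a Poisson map for both of
them. To speak of its characteristic polynomial $\CR_\CQ$, one needs coordinates $q$ on $\CQ$, that
is, a parametrization $w=\varphi(q)$ by a local map with injective differential. This covers the loop
space of a submanifold of $I+[A,\mf g]$, for which $\varphi=\varphi_0$. More generally, it covers
any $\CQ$ obtained by setting to zero some of the coordinates of $\CM$ after a Miura transformation.

\section{Invariants of the reduced pencil}
\label{sec:main}

We can now state the two forms of the theorem of \cite{LPR}, with the factors made explicit.

\begin{theorem}
\label{thm:N}
For all $w\in I+\mf b$, and in particular at the points of $\CS$,
\begin{equation}
\label{main}
\CR_\CN(p,\lambda;\pi_0(w))=F\,\CR_\CM(p,\lambda;w),\qquad F=\frac1{\det\Gamma\,\det G}.
\end{equation}
Hence the reduction preserves the $\lambda$-roots of the characteristic polynomial.
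\end{theorem}

\begin{theorem}
\label{thm:Q}
Let $\CQ$ be a transversal submanifold, parametrized by $w=\varphi(q)$, and let
$J(p;q)=\det l_{\pi\circ\varphi}(p)$. Then $J(0;q)\ne0$ and
\begin{equation}
\label{mainQ}
\CR_\CQ(p,\lambda;q)=F_\CQ\,\CR_\CM(p,\lambda;\varphi_0(q)),\qquad
F_\CQ=\frac{F}{J(p;q)\,J(-p;q)}.
\end{equation}
In particular, $F_\CQ$ is non vanishing (it is an invertible power series in $p$) and does not
depend on $\lambda$.
\end{theorem}

By (\ref{rule}), any other choice of coordinates on $\CM$ or on $\CN$ only multiplies these factors
by a non vanishing function independent of $\lambda$.

\begin{pf}{Theorem \ref{thm:N}}
The linear parts of the coordinates $(c,v,z)$ correspond to the basis of $\mf g$ dual to
$\{a^\alpha,\gamma_i,[I,a_\alpha]\}$, whose Gram matrix is $\Gamma^{-1}$. By (\ref{RM}), the
characteristic polynomial of (\ref{pencil}) in these coordinates is $F\,\CR_\CM$. By Lemma
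\ref{lem:gauge}, the map $(c,z,v)\mapsto(c,z,u)$ has unitriangular linearization. Therefore
(\ref{rule}) shows that $F\,\CR_\CM$ is also the determinant of the symbol of (\ref{pencil}) in the
coordinates $(c,u,z)$.

Let us compute this symbol at a constant loop $w\in I+\mf b$. Since $[A,a_\beta]=0$, the vector
$$
t_\beta(p)=\left(\ad(w-\lambda A)-p\right)a_\beta=[I,a_\beta]+[w-I,a_\beta]-p\,a_\beta
$$
does not depend on $\lambda$. By (\ref{leibniz}), the bracket $\{f,c^\beta\}_{(\lambda)}$ of a local
function $f$ with $c^\beta$ has symbol $l_f(p)\,t_\beta(p)$, where $l_f(p)$ is seen as a linear form
on $\mf g$. We take for $f$ the three groups of coordinates.
\begin{enumerate}
\item[a)] For $f=c^\alpha$ we get zero, because $t_\beta(p)\in\mf b$.
\item[b)] For $f=u^i$ we get zero. Indeed, the infinitesimal gauge transformation with
$\nu=k(x)a_\beta$ is $\epsilon\nu_x+[\nu,w]=-t_\beta(\epsilon\partial_x)k$, and the linearization of
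$u^i$ annihilates it for every function $k$.
\item[c)] For $f=z^\alpha$ we get the coefficient $K^{\alpha\beta}(p)$ of $[I,a_\alpha]$ in
$t_\beta(p)$. The difference $t_\beta(p)-[I,a_\beta]$ has components only in degrees greater than
$\deg[I,a_\beta]$. Thus $K^{\alpha\beta}=\delta^{\alpha\beta}$ whenever
$\deg a_\alpha\le\deg a_\beta$, and the matrix $K(p)$ is unitriangular.
\end{enumerate}
This gives the first block column of the symbol, and (\ref{skew}) gives the first block row. The
middle block is the symbol $\sigma'_{(\lambda)}$ of the reduced pencil, by the definition of that
pencil. So the symbol in the coordinates $(c,u,z)$ is
\begin{equation}
\label{blocks}
\begin{pmatrix}
0&0&-K(-p)^T\\
0&\sigma'_{(\lambda)}(p;\pi_0(w))&\ast\\
K(p)&\ast&\ast
\end{pmatrix}.
\end{equation}
Exchanging the first and the last block columns makes it block triangular, and produces a sign
$(-1)^m$ that cancels the sign of $\det(-K(-p)^T)$. Hence
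$$
F\,\CR_\CM(p,\lambda;w)=\det K(p)\,\det K(-p)\,\det\sigma'_{(\lambda)}(p;\pi_0(w))
=\CR_\CN(p,\lambda;\pi_0(w)).
$$
\end{pf}

\begin{pf}{Theorem \ref{thm:Q}}
The map $\psi=\pi\circ\varphi$ is local, with $\psi_0=\pi_0\circ\varphi_0$. Since $\ker d\pi=E$,
transversality means that $d\psi$ is bijective. At a constant loop $q$, the map
$d\psi=l_\psi(\epsilon\partial_x)$ commutes with the translations of $S^1$, so it restricts to a
bijection between constant vectors. This restriction is $l_\psi(0)$, whence $J(0;q)\neq0$. Thus $\psi$
is a Miura transformation, and it carries the pencil of $\CQ$ to that of $\CN$. From (\ref{rule})
and Theorem \ref{thm:N} we obtain
$$
J(p;q)\,J(-p;q)\,\CR_\CQ(p,\lambda;q)=\CR_\CN(p,\lambda;\psi_0(q))=F\,\CR_\CM(p,\lambda;\varphi_0(q)).
$$
\end{pf}

\begin{rem}
Theorem \ref{thm:N} confirms, in DS coordinates, the conjecture of \cite{LPR} that $F$ depends neither on
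$p$ nor on $w$. The same holds for $F_\CQ$ when $\CQ=I+LV$ with $V\subset[A,\mf g]$, which is the kind of
transversal submanifold used in the DS examples of \cite{LPR}. Indeed, in the coordinates $q=v$ the
map $\pi\circ\varphi$ is the identity, so that $F_\CQ=F$.
\end{rem}

\begin{exa}
Let $\mf g=\mf{sl}(2)$, with standard basis $X,H,Y$, and take $I=a^1=Y$ and $A=a_1=\gamma_1=X$. Then
$$
w=\begin{pmatrix}-z&v\\1+c&z\end{pmatrix},\qquad u=v+z^2+\epsilon z_x,
$$
and the matrix (\ref{blocks}) is
$$
\begin{pmatrix}0&0&-1\\0&\frac12p^3-2(v+z^2-\lambda)p&\ast\\1&\ast&\ast\end{pmatrix}.
$$
Its middle entry is the characteristic polynomial of the KdV pencil. For the basis
$\{e^i\}=\{Y,H,X\}$ we have $\det G=\det\Gamma=-2$. Hence $F=\frac14$, the value found in \cite{LPR}.

Now take real loops, and let $\CQ$ be given by $c=v=0$ and $z=-q/2$, with $q(x)>0$. The vectors of $E$ at
a point of $\CQ$ are $(\delta v,\delta z)=(\epsilon k_x-qk,-k)$. Since $\epsilon\partial_x-q$ is
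invertible on periodic functions, $\CQ$ is transversal. Here
$\pi\circ\varphi(q)=\frac14q^2-\frac12\epsilon q_x$ is the Miura map, so $J=\frac12(q-p)$ and
$$
F_\CQ=\frac1{q^2-p^2}.
$$
Therefore $F_\CQ$ is not constant for a general transversal submanifold.
\end{exa}

\section{Beyond the principal gradation}

The proof of Theorem \ref{thm:N} uses very little about $I$ and $\mf n$. Let
$\mf g=\bigoplus_{j\in\frac12\mathbb Z}\mf g_j$ be any gradation, let $I\in\mf g_{-1}$ and $A\in\mf g$,
and let $\mf m\subset\bigoplus_{j>0}\mf g_j$ be a graded subalgebra such that
$$
[A,\mf m]=0,\qquad \mf m\cap\ker\ad I=0,\qquad
[I,\mf m]\subset\mf m^\perp\subset\bigoplus_{j>-1}\mf g_j .
$$
Replace $\mf n$ by $\mf m$, $\mf b$ by $\mf m^\perp$, $\mf n_-$ by a graded complement of
$\mf m^\perp$, and $n$ by $\dim\mf g-2\dim\mf m$. Since $\mf m\subset\mf m^\perp$ and
$[\mf m,\mf m^\perp]\subset\mf m^\perp$, formula (\ref{gauge}) defines an action of $\exp L\mf m$ on
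$I+L\mf m^\perp$. The brackets of the gauge invariants form a generalized DS pencil (see
\cite{FORTW,Dinar}). The proofs of Lemma \ref{lem:gauge} and Theorem \ref{thm:N} apply word for word,
and show that its characteristic polynomial at $\pi_0(w)$, for $w\in I+\mf m^\perp$, is
\begin{equation}
\label{general}
\frac1{\det\Gamma}\,\det\left(\ad(w-\lambda A)-p\right).
\end{equation}

\begin{exa}
The fractional KdV pencil considered in \cite[Section 7]{LPR} corresponds to $\mf g=\mf{sl}(3)$,
$\deg e_{ij}=(j-i)/2$, $I=e_{31}$ and $A=e_{12}+e_{23}$, where the $e_{ij}$ are the matrix units. Take
$\mf m=\ker\ad A$, with basis $A,e_{13}$. Then $\CS=I+L\mf m^\perp$ and $D=P_2(L\mf m)$, so the
bi-Hamiltonian reduction is the gauge reduction just described. The transversal submanifold of
\cite{LPR} is $I+LV$, where $V$ has basis $e_{22}-e_{33},e_{12},e_{23},e_{13}$. Together with
$e_{21},e_{31}$ and with $[I,A]=e_{32}-e_{21}$, $[I,e_{13}]=e_{33}-e_{11}$, these vectors give
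$\det\Gamma=-3$. Thus (\ref{general}) accounts for the factor $-\frac13$ obtained there by direct
computation.
\end{exa}

\section*{Appendix}

For completeness we give the argument of \cite{DS85} for the canonical form.

\begin{pf}{Lemma \ref{lem:gauge}}
Let $w_j$ and $\nu_j$ be the components of degree $j$ of $w-I$ and $\nu$. By (\ref{gauge}), the
component of degree $j$ of $w^\nu-I$ is
$$
w_j-[I,\nu_{j+1}]+r_j,
$$
where $r_j$ is a polynomial in the $w_i$ with $i<j$, and in the $\nu_i$ and $\epsilon\partial_x\nu_i$
with $i<j+1$. Since $\mf b=V\oplus[I,\mf n]$ and $\ad I$ is injective on $\mf n$, there is exactly one
$\nu_{j+1}$ for which this component lies in $V$. The component is then the projection of $w_j+r_j$ on
$V$ along $[I,\mf n]$.

By induction on $j$, it follows that $\nu$ exists and is unique, that $\nu_{j+1}$ is a local function
of the $w_i$ with $i\le j$, and that $r_j$ is a local function of the $w_i$ with $i<j$. So $u$ is local,
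and $u^i-v^i$ depends only on the components of $w$ of degree smaller than $\deg\gamma_i$. Finally,
each gauge orbit meets $I+LV$ in exactly one point, so $u$ is gauge invariant.
\end{pf}

\end{document}
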